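\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\hh}{\hat{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Diophantine $m$-tuples and ranks of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11D09 (primary), 11G50, 14G40 (secondary)}
\keywords{Diophantine $m$-tuples, elliptic curves, Mordell--Weil rank, canonical heights}

\begin{abstract}
A $D(n)$-$m$-tuple in a field $K$ consists of $m$ nonzero elements whose pairwise products become squares after adding $n$. We prove that, in characteristic zero, every large $D(n)$-$m$-tuple contains a quadruple inducing an elliptic curve of rank $\gg m$ over $K$, and a triple inducing a curve of rank $\gg m^{3/4}$. All constants are absolute. The uniform Mordell--Lang theorem gives only rank $\gg\log m$.

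As a consequence, for every $n\ne0$, a large $D(n)$-$m$-tuple of integers contains two elements whose difference has $\gg m$ distinct prime factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $n\in K^\times$. A set of $m$ nonzero elements of $K$ is a $D(n)$-$m$-tuple if $ab+n$ is a square in $K$ whenever $a$ and $b$ are different elements of the set. For $n=1$ one speaks of Diophantine $m$-tuples, the classical example being Fermat's quadruple $\{1,3,8,120\}$. He, Togb\'e and Ziegler \cite{HTZ} showed that no Diophantine quintuple consists of positive integers. Over $\Q$, sextuples occur in infinite families \cite{DKMS}, and no upper bound for $m$ is known. Lang's conjecture would give one by \cite{CHM}. For the history of the subject see \cite{Dbook}, and for recent bounds for $D(n)$-tuples of integers see \cite{Dpp}.

Much of what is known comes from elliptic curves. A triple and a quadruple contained in a $D(n)$-tuple induce the curves
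\begin{align*}
E_{abc}&: y^2=(ax+n)(bx+n)(cx+n),\\
E_{abcd}&: y^2=(ax+n)(bx+n)(cx+n)(dx+n),
\end{align*}
the second with origin $(0,n^2)$. Every other element of the tuple is the $x$-coordinate of a $K$-rational point. Over $\mathbb{F}_p$, Dujella and Kazalicki \cite{DK} counted Diophantine quadruples through a correspondence with points on elliptic curves, and showed that tuples of size $\gg\log p$ always exist. There all points are torsion. In characteristic zero one expects most of the points supplied by the tuple to be independent, so that the rank should grow linearly with $m$.

The best general bound known to us is logarithmic. Two induced curves with three common branch points are covered by a curve of genus two. The uniform Mordell--Lang theorem of Dimitrov, Gao and Habegger \cite{DGH} and K\"uhne \cite{Ku} then shows that one of the two has rank $\gg\log m$. Bounds that are exponential in the rank are obtained from uniform Mordell--Lang for related patterns in \cite{GP} and \cite{HMS}.

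Our main theorem gives the expected order of growth.

\begin{theorem}\label{thm:main}
There are absolute constants $\kappa>0$ and $m_0$ with the following property. Let $K$ be a field of characteristic zero, let $n\in K^\times$, and let $\mathcal{A}$ be a $D(n)$-$m$-tuple in $K$ with $m\ge m_0$.
\begin{itemize}
\item[a)] For some distinct $a,b,c,d\in\mathcal{A}$, the points of $E_{abcd}(K)$ with $x$-coordinate in $\mathcal{A}$ generate a group of rank at least $\kappa m$.
\item[b)] For some distinct $a,b,c\in\mathcal{A}$, the points of $E_{abc}(K)$ with $x$-coordinate in $\mathcal{A}$ generate a group of rank at least $\kappa m^{3/4}$.
\end{itemize}
\end{theorem}

There are at most $2m$ such points, so part a) is optimal apart from the value of $\kappa$. The theorem does not give an absolute bound for rational Diophantine tuples, and that problem remains open. It bounds their size linearly by the ranks of elliptic curves over $\Q$, which the heuristic of \cite{PPVW} predicts to be bounded.

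We deduce Theorem \ref{thm:main} from a statement about arbitrary points on a line. Let $\Omega$ be an algebraically closed field of characteristic zero. For a set $T$ of four points of $\PP(\Omega)$, let $E_T\to\PP$ be the double cover branched at $T$, with involution $\iota$. For a finite set $A\subset\PP(\Omega)$, let $r_T(A)$ be the rank of the subgroup of $\Pic^0(E_T)$ generated by the classes $(P)-(\iota P)$ with $P$ above $A$. It is unchanged when the same M\"obius transformation is applied to $T$ and $A$.

\begin{theorem}\label{thm:line}
There are absolute constants $\kappa'>0$ and $N_0$ with the following property. Let $A,B\subset\PP(\Omega)$ be disjoint sets of $N\ge N_0$ points each, and let $a_0,b_0\in\PP(\Omega)\setminus(A\cup B)$. After possibly interchanging $(A,a_0)$ and $(B,b_0)$,
\begin{itemize}
\item[a)] $r_T(A)\ge\kappa' N$ for some quadruple $T\subset B$, and
\item[b)] $r_{U\cup\{b_0\}}(A)\ge\kappa' N^{3/4}$ for some triple $U\subset B$.
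\end{itemize}
\end{theorem}

The freedom to choose $T$ is essential, since $A$ may consist of images of torsion points of any one curve. In addition, two-descent turns Theorem \ref{thm:main} into a bound for integer tuples in which $n$ does not appear. Let $\omega$ count distinct prime factors.

\begin{theorem}\label{thm:omega}
Let $n\ne0$ be an integer and let $\mathcal{A}\subset\Z$ be a $D(n)$-$m$-tuple with $m\ge2$. Then
\[
m\ll 1+\max\{\omega(a-b): a,b\in\mathcal{A},\ a\ne b\}.
\]
\end{theorem}

Here and below, all implied constants are absolute.

We now describe the contents of the sections. In Section \ref{sec:cor} we reduce Theorem \ref{thm:main} to Theorem \ref{thm:line} over $\Qb$. The rank will be bounded through the Gram matrix $\Gamma_T$ of the N\'eron--Tate pairing. In Section \ref{sec:adm} we choose subsets of $A$ and $B$ for which $\Gamma_T$ usually has large trace.

In Section \ref{sec:green} we prove a matrix inequality $\Gamma_T+M_T\preceq\beta I$, in which each entry of $M_T$, as a function of $T$, is the Fourier transform of a nonnegative function on a group $\{\pm1\}^S$. This is a form of the Hodge index theorem of Faltings and Hriljac \cite{Fa,Hr}. The use of such inequalities to separate rational points goes back to Mumford \cite{Mu}; see also Helfgott and Venkatesh \cite{HV}.

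Section \ref{sec:mom} contains the main step. The inequality bounds the eigenvalues of $M_T$ only from above. We show that $\tr M_T^3$ cannot be very negative on average over $T$, which controls the negative eigenvalues as well and makes the points nearly orthogonal. The positivity behind this is that of even moments, familiar from character sums. Theorem \ref{thm:line} is proved in Section \ref{sec:results}. In Section \ref{sec:gen} we prove Theorem \ref{thm:omega} and treat sumsets contained in the squares.

\section{Correspondence}\label{sec:cor}

\begin{lemma}
Theorem \ref{thm:line} implies Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
The involution $j(x)=-n/x$ has at most two fixed points. Hence there is $A\subset\mathcal{A}$ with $|A|\ge(m-2)/2$ that is disjoint from $B=j(A)$. Apply Theorem \ref{thm:line} over $\overline K$ with $a_0=0$ and $b_0=\infty$. Since $j$ exchanges $(A,a_0)$ and $(B,b_0)$, the conclusion holds without an interchange.

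For $T=j(\{a,b,c,d\})$ the curve $E_{abcd}$ is a model of $E_T$ over $K$. For $T=j(\{a,b,c\})\cup\{\infty\}$ the same is true of $E_{abc}$. In both cases the points above all but at most four elements of $A$ are $K$-rational, so they generate a group of rank at least $r_T(A)-4$.
\end{proof}

\begin{lemma}\label{lem:spec}
It is enough to prove Theorem \ref{thm:line} for $\Omega=\Qb$.
\end{lemma}

\begin{proof}
Choose a coordinate in which all the given points are finite. Let $\mathcal{R}\subset\Omega$ be the $\Q$-algebra generated by these points and by the inverses and square roots of their nonzero differences. By the Nullstellensatz there is a homomorphism $\mathcal{R}\to\Qb$, and it keeps distinct points distinct. Each curve $y^2=\prod_{t\in T}(x-t)$ extends to an elliptic curve over $\mathcal{R}$, and the points under consideration extend to sections. Relations among sections survive specialization, so none of the ranks can increase under it.
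\end{proof}

In Sections \ref{sec:adm}--\ref{sec:results} all points are algebraic. We write $h$ for the absolute logarithmic Weil height. The N\'eron--Tate height is normalized by $\hh(P)=\frac12\lim 4^{-i}h(x(2^iP))$ on a Weierstrass model, and $\langle P,P\rangle=\hh(P)$. For $a\notin T$ and a point $P\in E_T$ above $a$, put
\[
q_T(a)=\hh\big((P)-(\iota P)\big).
\]

\section{Admissible quadruples}\label{sec:adm}

\subsection{Heights of finite sets}
For a finite set $S\subset\PP(\Qb)$, let $H(S)$ be $1$ plus the largest height of a cross-ratio of four distinct points of $S$, taken in any order. Put $H(S)=1$ if $|S|\le3$. The function $H$ is monotone under inclusion and invariant under M\"obius transformations.

The numerator and denominator of a cross-ratio are linear in each of the four points and have four terms each. Therefore
\begin{equation}\label{eq:cross}
H(S)\le 4\max_{x\in S}h(x)+3.
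\end{equation}

\begin{lemma}\label{lem:glue}
If the sets $S_1,\dots,S_t$ have three points in common, then $H(S_1\cup\dots\cup S_t)\le4\max_i H(S_i)$.
\end{lemma}

\begin{proof}
Move the three points to $0,1,\infty$. Then $h(x)\le H(S_i)-1$ for $x\in S_i$, and \eqref{eq:cross} applies.
\end{proof}

\subsection{Small points}
We use the gap principle of \cite{DGH} and \cite{Ku} in genus two; see \cite[Theorem 4.1]{Gao} or \cite[Theorem 1.1]{Yu}. It states that there are absolute constants $c_0>0$ and $n_0$ such that, for every curve $C/\Qb$ of genus two with Jacobian $J$ and every $P\in C(\Qb)$, at most $n_0$ points $Q\in C(\Qb)$ satisfy
\[
\hh_J(Q-P)\le c_0\max\{1,h_{\mathrm{Fal}}(J)\}.
\]
Here $\hh_J$ is attached to the principal polarization and $h_{\mathrm{Fal}}$ is the stable Faltings height. For the family used below, uniform results of this kind were first proved by DeMarco, Krieger and Ye \cite{DKY}.

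\begin{proposition}\label{prop:small}
There is an absolute constant $c_1>0$ such that, if $T_1\ne T_2$ are quadruples in a set $F$ of five points, then
\[
q_{T_1}(a)+q_{T_2}(a)\ge c_1H(F\cup\{a\})
\]
for all but at most $n_0$ points $a\in\PP(\Qb)\setminus F$.
\end{proposition}

\begin{proof}
We may assume that $T_i=\{0,1,\infty,t_i\}$. Let $E_i$ be the curve $y_i^2=x(x-1)(x-t_i)$, and put $\theta=1+h(t_1)+h(t_2)$. If $Q_i\in E_i$ lies above $a$, then $q_{T_i}(a)=4\hh(Q_i)$.

The curve $C$ with function field $\Qb(x,y_1,y_2)$ has genus two. The induced map $J\to E_1\times E_2$ is an isogeny of degree four, and it pulls the product polarization back to twice the principal one. So if $P,Q\in C$ lie above $\infty$ and $a$, then $\hh_J(Q-P)$ is a fixed positive multiple of $q_{T_1}(a)+q_{T_2}(a)$.

Moreover, $h_{\mathrm{Fal}}(J)=h_{\mathrm{Fal}}(E_1)+h_{\mathrm{Fal}}(E_2)+O(1)$. The Faltings height of an elliptic curve is bounded below, and $h(t_i)\ll1+h(j(E_i))\ll\max\{1,h_{\mathrm{Fal}}(E_i)\}$ by \cite{Sil3}. Hence $\max\{1,h_{\mathrm{Fal}}(J)\}\gg\theta$, and the gap principle gives $q_{T_1}(a)+q_{T_2}(a)\gg\theta$ with at most $n_0$ exceptions.

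The usual comparison of the Weil and canonical heights gives $q_{T_1}(a)=2h(a)+O(\theta)$. Outside the exceptions we therefore have $q_{T_1}(a)+q_{T_2}(a)\gg\theta+h(a)$, and \eqref{eq:cross} finishes the proof.
\end{proof}

\subsection{Choosing the subsets}
The given points may have very different heights, so we first select a scale. Let $A$ and $B$ be as in Theorem \ref{thm:line}, with $N$ large, and put $k=\lfloor N/20\rfloor$. Among all sets of $k$ points contained in $A$ or contained in $B$, choose $R$ with $H(R)$ minimal. Interchanging the two sides if necessary, we assume $R\subset A$. Put
\[
L=H(R),\qquad \ell(b)=H(R\cup\{b\}).
\]

\begin{lemma}\label{lem:far}
Let $F$ be a finite set of at least three points, disjoint from $R$, and let $b\in F$ satisfy $\ell(b)>4L$. Then $H(F\cup\{a\})\ge\ell(b)/16$ for all but at most two $a\in R$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails for three points $a_1,a_2,a_3$. By Lemma \ref{lem:glue}, $H(F\cup\{a_1,a_2,a_3\})<\ell(b)/4$. This set shares three points with $R$, so the same lemma gives $H(R\cup F)<\ell(b)$. This contradicts $b\in F$.
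\end{proof}

Given $\Lambda>0$, we call a quadruple $T\subset B$ \emph{admissible} if $H(T\cup\{a\})\ge\Lambda/32$ for all but at most two $a\in R$.

\begin{proposition}\label{prop:select}
There are $S\subset B$ and $\Lambda\ge4L$ such that
\begin{itemize}
\item[a)] $\ell(b)\le\Lambda$ for all $b\in S$,
\item[b)] $|S|\ge\max\{5,NL/\Lambda\}$,
\item[c)] at least $4/5$ of the quadruples in $S$ are admissible.
\end{itemize}
\end{proposition}

\begin{proof}
Partition $B$ into the sets
\[
B_0=\{b:\ell(b)\le4L\},\qquad B_i=\{b:2^{i+1}L<\ell(b)\le2^{i+2}L\}\quad(i\ge1).
\]
For some $i$ we have $|B_i|\ge N/2^{i+1}$. There are three cases.

i) Suppose $i=0$. Take $S=B_0$ and $\Lambda=4L$, so that a) and b) hold. Fix a triple $U\subset S$. By Lemma \ref{lem:glue} and the minimality of $H(R)$, fewer than $k$ points $b\in S\setminus U$ satisfy $H(U\cup\{b\})<L/4$. So the proportion of quadruples $T\subset S$ with $H(T)<L/4$ is at most $k/(N/2-3)\le1/5$. All the others are admissible.

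ii) Suppose $i\ge1$ and $|B_i|\ge5$. Take $S=B_i$ and $\Lambda=2^{i+2}L$. Again a) and b) hold. Since $\ell(b)>\Lambda/2\ge4L$ on $S$, every quadruple in $S$ is admissible by Lemma \ref{lem:far}.

iii) Suppose $i\ge1$ and $|B_i|\le4$. Let $\Lambda=\ell(b)$ be the largest value of $\ell$ on $B$, and let $S$ be any five points of $B$ including $b$. Then $\Lambda>2^{i+1}L\ge\max\{4L,NL/4\}$, which gives a) and b). The four quadruples containing $b$ are admissible by Lemma \ref{lem:far}.
\end{proof}

\section{Green functions and the height pairing}\label{sec:green}

In this section $R$ and $S$ are arbitrary disjoint finite subsets of $\Qb$. Let $X$ be the smooth projective curve with function field
\[
\Qb\big(x,\sqrt{x-b}:b\in S\big).
\]
It is a Galois cover of $\PP$ with group $\{\pm1\}^S$. For $T\subset S$ put $\chi_T(\sigma)=\prod_{b\in T}\sigma_b$. If $|T|=4$, then $E_T=X/\ker\chi_T$.

Choose a point $\tilde P_a\in X$ above each $a\in R$, and let $P_a$ be its image on $E_T$. Let $\Gamma_T$ be the Gram matrix of the classes $(P_a)-(\iota P_a)$, $a\in R$, for the N\'eron--Tate pairing. For real symmetric matrices, $M\preceq M'$ means that $M'-M$ is positive semidefinite.

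\begin{proposition}\label{prop:gram}
There are functions $w_{aa'}:\{\pm1\}^S\to[0,\infty)$, for $a,a'\in R$, with $w_{aa'}=w_{a'a}$ and $w_{aa}=0$, such that
\begin{itemize}
\item[a)] $\sum_\sigma w_{aa'}(\sigma)\le h(a)+h(a')+\log4$;
\item[b)] if $T\subset S$ is a quadruple and $\Lambda\ge1$ bounds the heights of the points of $R\cup T$, then the matrix
\begin{equation}\label{eq:M}
M_T=\Big(\sum_\sigma w_{aa'}(\sigma)\chi_T(\sigma)\Big)_{a,a'\in R}
\end{equation}
satisfies $\Gamma_T+M_T\preceq32\Lambda I$.
\end{itemize}
\end{proposition}

The point is that the functions $w_{aa'}$ do not depend on $T$. The proof occupies the rest of the section.

\subsection{Potential theory}
Fix a number field $K$ containing $R$, $S$ and all $\sqrt{a-b}$ with $a\in R$, $b\in S$. Its absolute values extend the standard ones on $\Q$. Sums over its places $v$ are weighted by $[K_v:\Q_v]/[K:\Q]$. Put $\epsilon_v=1$ for infinite $v$ and $\epsilon_v=0$ for finite $v$.

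Let $Y$ be one of $X$, $E_T$, $\PP$. Write $Y_v$ for the associated Riemann surface if $v$ is infinite, and for the Berkovich curve over $\mathbb{C}_v$ if $v$ is finite. We normalize the Laplacian by $\Delta(-\log|f|_v)=\operatorname{div}f$.

Fix $\rho\in[1,2]$ different from all $|x|_v$ with $x\in R\cup S$ and $v$ infinite. Let $Z\subset Y_v$ be the preimage of the circle $|x|_v=\rho$ if $v$ is infinite, and of the Gauss point if $v$ is finite. We use the maximum principle, the fact that harmonic functions pull back to harmonic functions under finite morphisms, and the following two facts.
\begin{itemize}
\item[(1)] For $P\in Y(\mathbb{C}_v)\setminus Z$ there is a unique continuous function $G_Y(P,\cdot)$ on $Y_v\setminus\{P\}$ which vanishes on $Z$ and has Laplacian $\delta_P-\nu_P$, where $\nu_P$ is a probability measure on $Z$. It is nonnegative, and $G_Y(P,Q)=G_Y(Q,P)$. If $u$ is continuous on $Y_v$ and harmonic off $Z$, then $u(P)=\int u\,d\nu_P$.
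\item[(2)] If $u$ is continuous and $\Delta u$ is a real linear combination of the measures $\nu_P$, then $\int u\,\Delta u$ is the Dirichlet integral of $u$, so it is nonnegative.
\end{itemize}
These facts are classical for infinite $v$. For finite $v$ see \cite[Chapters 2 and 3]{Th}. In that case our functions factor through a skeleton and are piecewise affine on it, so the assertions reduce to ones about finite electrical networks. We omit $v$ and $\rho$ from the notation $G_Y$.

By uniqueness, $G_Y$ is invariant under the covering group of $Y$ over $\PP$, acting on both variables. Let $\phi:Y\to Y'$ be one of the quotient maps between our curves, with group $\mathcal{G}$, and let $P$ lie above $R$. Then
\begin{equation}\label{eq:pull}
G_{Y'}(\phi P,\phi Q)=\sum_{\sigma\in\mathcal{G}}G_Y(P,\sigma Q).
\end{equation}
Indeed, as a function of $Q$, the difference of the two sides is continuous, harmonic off $Z$, and zero on $Z$.

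For $P$ above $a\in R$, the function $x-a$ is a local parameter at $P$. Define
\[
G_Y^*(P)=\lim_{Q\to P}\big(G_Y(P,Q)+\log|x(Q)-a|_v\big).
\]

\subsection{Local estimates}
On the line we have
\begin{equation}\label{eq:line}
G_{\PP}(a,x)\le\log^+|a|_v+\log^+|x|_v-\log|a-x|_v+\epsilon_v\log4.
\end{equation}
For finite $v$ this is an equality. For infinite $v$, the left side is
\[
\log\left|\frac{\rho^2-\bar ax}{\rho(a-x)}\right|
\]
when $a$ and $x$ are on the same side of the circle, and zero otherwise. In both cases \eqref{eq:line} follows from the triangle inequality.

Now let $E=E_T$. For $a\in R$ put $d_v(a)=G_E^*(P_a)-G_E(P_a,\iota P_a)$ and
\[
r_v(a)=\prod_{b\in T}\min\{1,|a-b|_v\}\cdot
\begin{cases}
|4|_v, & v\text{ finite},\\
\min\{1,\big||a|_v-\rho\big|\}, & v\text{ infinite}.
\end{cases}
\]

\begin{lemma}\label{lem:diag}
We have $d_v(a)\ge2\log r_v(a)-2\log^+|a|_v-\epsilon_v\log4$. For almost all $v$, all values of $G_E$ and $G_E^*$ at points above $R$ vanish.
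\end{lemma}

\begin{proof}
The open disc with centre $a$ and radius $r_v(a)$ misses $Z$. The binomial series for $\sqrt{x-b}$, $b\in T$, converge on it, so it lifts isomorphically to a neighbourhood of $P_a$. There the function $G_E(P_a,\cdot)+\log|x-a|_v$ is harmonic and at least $\log|x-a|_v$. The maximum principle gives $G_E^*(P_a)\ge\log r_v(a)$.

By \eqref{eq:pull} and \eqref{eq:line},
\[
G_E^*(P_a)+G_E(P_a,\iota P_a)=G^*_{\PP}(a)\le2\log^+|a|_v+\epsilon_v\log4.
\]
These two inequalities give the bound for $d_v(a)$. Together with $G_E\ge0$, \eqref{eq:pull} and \eqref{eq:line}, they also give the last assertion.
\end{proof}

\subsection{Comparison with the canonical height}

\begin{lemma}\label{lem:hodge}
Let $D=\sum n_P(P)$ be a divisor of degree zero on $E$, supported above $R$. Then
\[
\sum_v\Big(\sum_{P\ne Q}n_Pn_QG_E(P,Q)+\sum_Pn_P^2G_E^*(P)\Big)\le-2\hh(D).
\]
\end{lemma}

\begin{proof}
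Take a ramification point as the origin $O$. Let $\lambda_v$ be the N\'eron functions of \cite[Chapter VI]{Sil2}, so that $\sum_v\lambda_v=\hh$ on $E(K)\setminus\{O\}$. For $P$ above $R$ put
\[
\lambda_v^*(P)=\lim_{Q\to P}\big(\lambda_v(Q-P)+\log|x(Q)-x(P)|_v\big).
\]
Fix a Weierstrass model over $K$, with discriminant $\Delta_E$ and standard parameter $z$ at $O$. Near $O$ we have $\lambda_v=-\log|z|_v-\frac1{12}\log|\Delta_E|_v+o(1)$. The rational function $Q\mapsto z(Q-P)/(x(Q)-x(P))$ takes a value in $K^\times$ at $P$. So $\sum_v\lambda_v^*(P)=0$ by the product formula. Since $D$ has degree zero and $\hh$ is quadratic,
\begin{equation}\label{eq:global}
\sum_v\Big(\sum_{P\ne Q}n_Pn_Q\lambda_v(Q-P)+\sum_Pn_P^2\lambda_v^*(P)\Big)=-2\hh(D).
\end{equation}

The function $Q\mapsto\lambda_v(Q-P)$ extends to $E_v$. Its Laplacian is $\delta_P$ minus the canonical measure, which does not depend on $P$ (for finite $v$ see \cite{BP}). Hence
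\[
u(Q)=\sum_Pn_P\big(\lambda_v(Q-P)-G_E(P,Q)\big)
\]
extends continuously to $E_v$, and $\Delta u=\sum n_P\nu_P$. By facts (1) and (2),
\[
\sum_Qn_Qu(Q)=\int u\,\Delta u\ge0.
\]
The left side is the $v$-term of \eqref{eq:global} minus the $v$-term in the lemma. Summing over $v$ proves the lemma.
\end{proof}

\subsection{Putting the places together}

\begin{proof}[Proof of Proposition \ref{prop:gram}]
For $t\ge0$, the mean of $\log\min\{1,|t-\rho|\}$ over $\rho\in[1,2]$ is at least $-1-\log2>-2$. By the law of large numbers, there is a finite list of allowed radii over which the average of $\log\min\{1,||a|_v-\rho|\}$ is at least $-2$ for every $a\in R$ and every infinite $v$. Averaging over this list, define
\[
w_{aa'}(\sigma)=\avg_\rho\sum_vG_X(\tilde P_a,\sigma\tilde P_{a'})\qquad(a\ne a').
\]
These numbers are nonnegative. They are symmetric in $a$ and $a'$, because $G_X$ is symmetric and invariant and $\sigma^2=1$. Part a) follows from \eqref{eq:pull} for $X\to\PP$, from \eqref{eq:line} and from the product formula.

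For b), let $E=E_T$. Formula \eqref{eq:pull} for $X\to E$ shows that the off-diagonal entries of $M_T$ are
\[
\avg_\rho\sum_v\big(G_E(P_a,P_{a'})-G_E(P_a,\iota P_{a'})\big).
\]
Let $\mathbf{c}\in\Z^R$, and apply Lemma \ref{lem:hodge} to $D=\sum_ac_a((P_a)-(\iota P_a))$. Using the invariance of $G_E$ under $\iota$, dividing by $2$ and averaging over $\rho$, we obtain
\[
\mathbf{c}^{\mathsf T}(\Gamma_T+M_T)\mathbf{c}\le-\sum_ac_a^2\avg_\rho\sum_vd_v(a).
\]
By Lemma \ref{lem:diag} and the inequality $h(a-b)\le2\Lambda+\log2$,
\[
-\avg_\rho\sum_vd_v(a)\le2\Big(\sum_{b\in T}h(a-b)+\log4+2\Big)+2h(a)+\log4\le18\Lambda+14.
\]
This is at most $32\Lambda$. The resulting inequality extends from integer vectors to real vectors by homogeneity and continuity.
\end{proof}

\section{Moments}\label{sec:mom}

\begin{proposition}\label{prop:mom}
Let $|R|=k$, $|S|=s\ge4$ and $b_0\notin S$. For $a,a'\in R$, let $w_{aa'}=w_{a'a}$ be nonnegative functions on $\{\pm1\}^{S\cup\{b_0\}}$, each with sum at most $\mu$, and define $M_T$ by \eqref{eq:M}. Suppose that $\beta\ge\mu>0$, that $s\ge k\mu/\beta$, and that $M_T\preceq\beta I$ for every quadruple $T\subset S$. Then, averaging over quadruples $T\subset S$ and triples $U\subset S$,
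\begin{itemize}
\item[a)] $\avg_T\tr M_T^2\le50k\beta^2$,
\item[b)] $\avg_U\tr M_{U\cup\{b_0\}}^2\le30k^{5/4}\beta^2$.
\end{itemize}
\end{proposition}

\begin{proof}
a) For a sign vector $\sigma$ put $t=\sum_{b\in S}\sigma_b$. Newton's identities give
\[
24\sum_T\chi_T(\sigma)=t^4-(6s-8)t^2+3s(s-2)\ge3s(s-2)-(3s-4)^2\ge-6s(s-1).
\]
Hence, for every $\sigma$,
\[
\avg_T\chi_T(\sigma)\ge-\frac{6}{(s-2)(s-3)}\ge-\frac{48}{s^2}.
\]
Since $\chi_T$ is a character,
\[
\tr M_T^3=\sum_{a,a',a''}\ \sum_{\sigma,\sigma',\sigma''}w_{aa'}(\sigma)\,w_{a'a''}(\sigma')\,w_{a''a}(\sigma'')\,\chi_T(\sigma\sigma'\sigma'').
\]
The weights are nonnegative and independent of $T$, so
\[
\avg_T\tr M_T^3\ge-\frac{48k^3\mu^3}{s^2}\ge-48k\beta^3.
\]
The eigenvalues of $M_T/\beta$ are real and at most $1$, and $\xi^2\le2-\xi^3$ for all $\xi\le1$. Therefore $\tr M_T^2\le2k\beta^2-\beta^{-1}\tr M_T^3$, and averaging gives a).

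b) Let $W$ be the sum over $a,a'\in R$ of the convolutions $w_{aa'}*w_{aa'}$. It is nonnegative, its total mass is at most $k^2\mu^2$, and
\[
\tr M_T^2=\sum_\sigma W(\sigma)\chi_T(\sigma)\qquad\text{for all }T\subset S\cup\{b_0\}.
\]
Put $\bar\sigma=s^{-1}\sum_{b\in S}\sigma_b$. Comparing sampling with and without replacement gives
\[
\Big|\avg_T\chi_T(\sigma)-\bar\sigma^4\Big|\le\frac{12}s,\qquad\Big|\avg_U\chi_U(\sigma)-\bar\sigma^3\Big|\le\frac6s.
\]
Since $k^2\mu^2/s\le k\beta^2$, part a) yields $\sum_\sigma W(\sigma)\bar\sigma^4\le62k\beta^2$. By H\"older's inequality,
\begin{align*}
\avg_U\tr M_{U\cup\{b_0\}}^2&\le\sum_\sigma W(\sigma)|\bar\sigma|^3+6k\beta^2\\
&\le(k^2\beta^2)^{1/4}(62k\beta^2)^{3/4}+6k\beta^2\le30k^{5/4}\beta^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:rank}
Let $\Gamma$ and $M$ be real symmetric $k\times k$ matrices with $\tr M=0$ and $0\preceq\Gamma\preceq\beta I-M$, where $\beta>0$. Then
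\[
\operatorname{rank}\Gamma\ge\frac{(\tr\Gamma)^2}{k\beta^2+\tr M^2}.
\]
\end{lemma}

\begin{proof}
The ordered eigenvalues of $\Gamma$ lie between $0$ and those of $\beta I-M$. So $\tr\Gamma^2\le\tr(\beta I-M)^2=k\beta^2+\tr M^2$. By the Cauchy--Schwarz inequality, $(\tr\Gamma)^2\le\operatorname{rank}\Gamma\cdot\tr\Gamma^2$.
\end{proof}

\section{Results}\label{sec:results}

We now prove Theorem \ref{thm:line}. By Lemma \ref{lem:spec} we may work over $\Qb$. Take $R$, $k$, $L$, $S$ and $\Lambda$ from Section \ref{sec:adm}, with $N_0$ so large that $k\ge2(n_0+2)$. Put $\Lambda'=\max\{\Lambda,\ell(b_0)\}$.

Move three points of $R$ to $0,1,\infty$. Then apply $x\mapsto1/(x-\zeta)$, where $\zeta$ is a root of unity different from all our points. The second map increases heights by at most $\log2<1$. All points are now finite, and
\[
h(a)\le L\quad(a\in R),\qquad h(b)\le\Lambda\quad(b\in S),\qquad h(b_0)\le\Lambda'.
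\]
Apply Proposition \ref{prop:gram} to $R$ and $S\cup\{b_0\}$. By Proposition \ref{prop:select} b), the hypotheses of Proposition \ref{prop:mom} hold with $\mu=4L$ and $\beta=32\Lambda$. Note that
\[
r_T(A)\ge\operatorname{rank}\Gamma_T,\qquad\tr\Gamma_T=\sum_{a\in R}q_T(a),\qquad\tr M_T=0.
\]
Put $c_2=c_1/128$.

\subsection{Quadruples}
Let $F\subset S$ be a set of five points containing an admissible quadruple. By Proposition \ref{prop:small}, any two different quadruples $T_1,T_2\subset F$ satisfy
\[
\tr\Gamma_{T_1}+\tr\Gamma_{T_2}\ge(k-n_0-2)\frac{c_1\Lambda}{32}\ge2c_2k\Lambda.
\]
So at least four of the five quadruples $T\subset F$ have $\tr\Gamma_T\ge c_2k\Lambda$.

A uniformly random quadruple in $S$ is obtained by choosing first $F$ and then $T\subset F$. By Proposition \ref{prop:select} c), $F$ contains an admissible quadruple with probability at least $4/5$. Hence $\tr\Gamma_T\ge c_2k\Lambda$ for at least $16/25$ of all quadruples $T\subset S$.

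By Proposition \ref{prop:mom} a) and Markov's inequality, at least half of all quadruples satisfy $\tr M_T^2\le100k\beta^2$. Some $T$ has both properties, and Lemma \ref{lem:rank} gives
\[
r_T(A)\ge\frac{(c_2k\Lambda)^2}{101k(32\Lambda)^2}\gg N.
\]
This proves part a).

\subsection{Triples}
Let $T\subset S$ be admissible, and put $F=T\cup\{b_0\}$. Then $H(F\cup\{a\})\ge\Lambda'/32$ for all but at most two $a\in R$. If $\Lambda'=\Lambda$, this follows from admissibility. Otherwise $\ell(b_0)=\Lambda'>4L$, and it follows from Lemma \ref{lem:far}.

As above, Proposition \ref{prop:small} shows that at least three of the four triples $U\subset T$ satisfy $\tr\Gamma_{U\cup\{b_0\}}\ge c_2k\Lambda'$. This therefore holds for at least $\frac45\cdot\frac34=\frac35$ of all triples $U\subset S$.

By Proposition \ref{prop:mom} b), at least half of all triples satisfy $\tr M_{U\cup\{b_0\}}^2\le60k^{5/4}\beta^2$. Choose $U$ with both properties. Proposition \ref{prop:gram} b) with $\Lambda'$ in place of $\Lambda$, and Lemma \ref{lem:rank}, give
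\[
r_{U\cup\{b_0\}}(A)\ge\frac{(c_2k\Lambda')^2}{61k^{5/4}(32\Lambda')^2}\gg N^{3/4}.
\]
This completes the proof of Theorem \ref{thm:line}, and hence of Theorem \ref{thm:main}. \qed

\section{Integer tuples and sumsets of squares}\label{sec:gen}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
We may assume $m\ge m_0$. Choose $a,b,c,d$ by Theorem \ref{thm:main} a) with $K=\Q$. The substitution $x\mapsto n/x$ identifies $E_{abcd}$ with
\[
y^2=(x+a)(x+b)(x+c)(x+d),
\]
which does not involve $n$. Its Jacobian is
\[
Y^2=(X+ab+cd)(X+ac+bd)(X+ad+bc).
\]
Up to sign, the differences of the roots of this cubic are $(a-b)(c-d)$, $(a-c)(b-d)$ and $(a-d)(b-c)$. Let $\Sigma$ consist of $2$ and the primes dividing these three numbers. Complete two-descent \cite[Proposition X.1.4]{Sil} bounds the rank by $2|\Sigma|$. Hence
\[
\kappa m\le2|\Sigma|\le2+12\max\{\omega(a-b):a,b\in\mathcal{A},\ a\ne b\}.\qedhere
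\]
\end{proof}

The same reasoning applies to the additive version of the problem.

\begin{corollary}
Let $K$ be a field of characteristic zero. Let $A,B\subset K$ be sets of $N$ elements each such that $a+b$ is a square in $K$ for all $a\in A$ and $b\in B$. If $N\ge2N_0$, then for some quadruple $T$ contained in $A$ or in $B$, the curve $y^2=\prod_{t\in T}(x+t)$ has rank $\gg N$ over $K$.
\end{corollary}

\begin{proof}
Choose disjoint subsets of $A$ and of $-B$ with $\lfloor N/2\rfloor$ elements each, and apply Theorem \ref{thm:line} a). Replacing $x$ by $-x$ if the sides were interchanged, we obtain a curve of the stated form. The points that generate the group in that theorem are $K$-rational, since at each of them $y^2$ is a product of four elements of $A+B$.
\end{proof}

\end{document}
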